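# Counting-statistics transitions, dynamical phase transitions and preparation timescales in the 1d XY model and other two-band chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating functions of time-integrated observables can display full counting statistics (FCS) transitions, which are inherited by a class of states called $s$-states. A study of the XY model [arXiv:1403.5515] concluded that quenching these states across an FCS transition need not produce dynamical phase transitions (DPTs), and that they are reached in a time independent of the number of spins $N$. We prove that in gapped two-band free-fermion chains, under a nondegeneracy condition, DPTs occur *if and only if* the quench crosses an FCS critical point. The reported counterexample also has DPTs, with a logarithmically divergent slope, while three bands allow a true counterexample. The time needed to prepare an $s$-state with fixed fidelity grows as $\log N$ above the last FCS transition, as $N^{1/4}$ at it, and at least as $N$ below it. Any circuit of local channels, with or without ancillas, needs depth of order $N^{1/2}$ at the transition and $N$ below it.

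## I. Introduction

A phase transition is a singular change in the collective behaviour of a many-body system. Away from equilibrium there are several inequivalent versions of this idea. One treats the generating function of a time-integrated observable as a partition sum, and calls its singularities in the counting field $s$ FCS transitions [1]. Another treats the return amplitude after a quench as a partition sum, and calls its singularities in time DPTs [2].

The two meet in the $s$-states, the dominant eigenstates of the non-Hermitian operator that generates the FCS. Hickey, Genway and Garrahan [3] found DPTs when the $s$-state of the Ising chain is quenched across the FCS critical line of the transverse magnetization. Hickey [4] then located the FCS transitions of the XY model. For the time-integrated anisotropy he reported a region in which every point is critical but no DPTs emerge. This suggested that FCS transitions, like equilibrium ones [5], do not control DPTs. He also found a size-independent convergence time and proposed an ancilla scheme for reaching the thermodynamic limit.

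The same states have since been studied as no-click steady states of monitored chains [6–8]. Their entanglement has been traced to crossings of decay rates, which end at exceptional points [9,10]. The relaxation of blocks [11] and of the Krylov spread [12] has been analysed. Conditions for zeros of non-Hermitian return amplitudes are also known [13,14], including whole intervals of zeros [15]. To our knowledge, these works give neither a general criterion linking FCS transitions to DPTs nor the size dependence of the time needed to reach the full many-body state.

We solve both problems for two-band chains. The key observation is that FCS transitions, DPTs and slow preparation all originate at a set of momenta that does not depend on $s$. Each such momentum is a slow mode at small $s$, causes one FCS transition, and then generates a sequence of DPTs.

Section II sets up the problem. Section III treats the phase transitions and Sec. IV the preparation timescales. We conclude in Sec. V. Proofs are in the Appendices.

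## II. Theoretical Background

### A. Time-integrated observables

The generating function of $\int_0^t q(t')dt'$ in the ground state $|0\rangle$ of $H$, and its scaled logarithm, are [1]

$$Z_t(s)=\|e^{-itH_s}|0\rangle\|^2,\qquad H_s=H-\tfrac{is}{2}q,\qquad \theta(s)=\lim_{N,t\to\infty}\frac{\log Z_t(s)}{Nt}.$$

An FCS transition is a nonanalytic point of $\theta$. We take $s>0$, since negative $s$ corresponds to $q\to-q$.

We consider rings of even length that map to free fermions. In the even-parity sector let $K_N=\{(2m-1)\pi/N:1\le m\le N/2\}$, $\Psi_k=(c_k,c_{-k}^\dagger)^T$ and

$$H=\sum_{k\in K_N}\Psi_k^\dagger\,\mathbf h(k)\cdot\boldsymbol\sigma\,\Psi_k,\qquad q=2\sum_{k\in K_N}\Psi_k^\dagger\,\mathbf b(k)\cdot\boldsymbol\sigma\,\Psi_k .$$

The components of $\mathbf h$ and $\mathbf b$ are real trigonometric polynomials of any degree. The $x,y$ components are odd in $k$ and the $z$ components are even. The state $|0\rangle$ is the product of the lower eigenvectors of $\mathbf h\cdot\boldsymbol\sigma$.

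The XY model with anisotropy $\gamma$ and field $\lambda$ has $\mathbf h=2(\gamma\sin k,0,\lambda-\cos k)$. The magnetization $\sum_i\sigma^z_i$ has $\mathbf b=(0,0,-1)$. The anisotropy $\sum_i(\sigma^x_i\sigma^x_{i+1}-\sigma^y_i\sigma^y_{i+1})$ has $\mathbf b=(-2\sin k,0,0)$.

Write $\epsilon=|\mathbf h|$ and $p=\mathbf h\cdot\mathbf b$. On each pair of modes, $H_s$ acts as $M_k=(\mathbf h-is\mathbf b)\cdot\boldsymbol\sigma$. Its eigenvalues are $\pm E$, where

$$E=R+i\Gamma,\qquad \Gamma\ge0,\qquad E^2=\epsilon^2-s^2|\mathbf b|^2-2isp .\tag{1}$$

If $u_k$ is the normalized eigenvector for $+E$, the real and imaginary parts of $u_k^\dagger M_ku_k=E$ give

$$u_k^\dagger\,\mathbf h\cdot\boldsymbol\sigma\,u_k=R,\qquad u_k^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,u_k=-\Gamma/s.\tag{2}$$

The $s$-state is $|s\rangle=\bigotimes_ku_k$. It is the normalized long-time limit of $e^{-itH_s}|0\rangle$ when $\Gamma>0$ and $\mathbf h\times\mathbf b\neq0$ on $K_N$. Provided $\mathbf h\times\mathbf b\not\equiv0$, Appendix A gives

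$$\theta(s)=\frac1\pi\int_0^\pi\Gamma\,dk .\tag{3}$$

Equation (2) then yields $\langle q\rangle_s/N\to-\theta/s$. A divergence of $\theta''$ is therefore a 3rd order static transition of $|s\rangle$ in the sense of Ref. [4].

### B. Preparation of the $s$-state

Up to a constant, $H_s$ generates the no-jump evolution of a chain coupled to a Markovian bath [1]. Let $F_N(t)$ be the squared overlap of the normalized evolved state with $|s\rangle$. For $0<\eta<1$, the preparation time is

$$T_N(\eta)=\inf\{T:\ F_N(t)\ge1-\eta\ \text{ for all }t\ge T\}.$$

### C. Return amplitude and the $s$-quench

In an $s$-quench [3], the state $|s\rangle$ evolves under $H$. By Eq. (2), each pair contributes the amplitude

$$G_k(t)=\cos\epsilon t-i(R/\epsilon)\sin\epsilon t.$$

The rate function $l=-\lim_N N^{-1}\log|\langle s|e^{-iHt}|s\rangle|^2$ is thus

$$l(t)=-\frac1{2\pi}\int_0^\pi\log\Big[\cos^2\epsilon t+\frac{R^2}{\epsilon^2}\sin^2\epsilon t\Big]dk .\tag{4}$$

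At times where the integrand is singular we define $l$ by this integral. A DPT is a nonanalytic point of $l$.

## III. 3rd order phase transitions and DPTs

### A. Gapped two-band chains

We use the following nondegeneracy condition.

> **(A)** $\epsilon>0$ on $[0,\pi]$. Neither $p$ nor $\mathbf h\times\mathbf b$ vanishes identically. Every zero of $p$ at which $\mathbf b\ne0$ is simple.

Call these simple zeros $k_j$. They lie in $(0,\pi)$, because $p$ is even about both endpoints. A subscript $j$ denotes a value at $k_j$, and primes on $p$ and $\epsilon$ are $k$-derivatives. Define

$$s_j=\epsilon_j/|\mathbf b_j|,\qquad D_j=\partial_kE^2\big|_{k_j,s_j}.$$

Since $\operatorname{Im}D_j=-2s_jp_j'$, the number $D_j$ is not real. At $k_j$ we have $E^2=\epsilon_j^2(1-s^2/s_j^2)$. Hence $\Gamma$ vanishes there for $s\le s_j$, and $R$ vanishes there for $s\ge s_j$.

**Result 1.** *Assume (A).*

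*(i) On $s>0$, $\theta$ is real analytic except at the points $s_j$. Near such a point $s_c$,*

$$\theta=\theta_{\rm reg}(s)+\sum_{j:\,s_j=s_c}A_j(s)\Big(1-\frac{s^2}{s_j^2}\Big)_+^{3/2},\qquad A_j(s_j)=\frac{8s_j\epsilon_j^3|p_j'|}{3\pi|D_j|^2},\tag{5}$$

*with $\theta_{\rm reg}$ and $A_j$ analytic.*

*(ii) The nonanalytic points of $l$ on $t>0$ are exactly*

$$t_{j,n}=(n+\tfrac12)\pi/\epsilon_j,\qquad n=0,1,\dots,\quad\text{for those }j\text{ with } s_j\le s .$$

*If $s>s_j$, the momentum $k_j$ makes the slope of $l$ drop at $t_{j,n}$ by*

$$J_{j,n}=\frac{2s\,\epsilon_j^2|p_j'|\,\Gamma_j}{s^2p_j'^2+\epsilon_j^2\epsilon_j'^2\Gamma_j^2t_{j,n}^2},\qquad \Gamma_j=\epsilon_j\sqrt{s^2/s_j^2-1}.\tag{6}$$

*If $s=s_j$, its leading singular contribution is*

$$\frac{\epsilon_j^4|D_j|}{\pi s_j^2p_j'^2}\,\delta^2\log|\delta|,\qquad\delta=t-t_{j,n}.\tag{7}$$

*In particular, the quench from $s$ to $0$ has DPTs if and only if $(0,s]$ contains an FCS critical point.*

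The proof is in Appendix B. Contributions of the same type have the same sign, so coinciding singularities cannot cancel.

Every FCS transition in this class is thus of 3rd order, and $\theta''$ diverges as $(s_c-s)^{-1/2}$ from below only. Above the transition a new family of kinks appears, with strength proportional to $(s-s_c)^{1/2}$.

### B. The XY model

Take $\gamma\ne0$ and $|\lambda|\neq1$. For the magnetization, $p=-2(\lambda-\cos k)$. If $|\lambda|>1$ there are no transitions of either kind. If $|\lambda|<1$ there is one zero, $k^*=\arccos\lambda$, and $s_c=2|\gamma|\sqrt{1-\lambda^2}$ is the ellipse of Ref. [4]. Result 1 gives

$$\theta-\theta_{\rm reg}\simeq\frac{(s_c^2-s^2)_+^{3/2}}{6\pi|\gamma|(1-\lambda^2+\gamma^2\lambda^2)},\qquad t_n=\frac{(n+\frac12)\pi}{s_c},$$

$$J_n=\frac{2|\gamma|s_cs\sqrt{s^2-s_c^2}}{s^2+4\gamma^4\lambda^2(s^2-s_c^2)t_n^2}.$$

For $\gamma=1$, the existence of these DPTs was found in Ref. [3].

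For the anisotropy, $p=-4\gamma\sin^2k$ vanishes only where $\mathbf b=0$. There are then neither FCS transitions at $s>0$ nor DPTs.

### C. The anisotropy at $\gamma=0$

This is the case presented as a counterexample in Ref. [4]. Here $p\equiv0$, so (A) fails and a separate analysis is needed.

Put $\omega=2(\lambda-\cos k)$ and $\nu=2s\sin k$, so that $E^2=\omega^2-\nu^2$. Let $s_c=\sqrt{\lambda^2-1}$ for $|\lambda|>1$, and $s_c=0$ for $|\lambda|<1$. For $s>s_c$, the energy $E$ is imaginary on an interval $(k_-,k_+)$ with

$$\cos k_\pm=C_0\mp C_1,\qquad C_0=\frac{\lambda}{1+s^2},\qquad C_1=\frac{s\sqrt{1+s^2-\lambda^2}}{1+s^2}.$$

The other modes oscillate forever, so the no-jump state has no limit. We therefore prepare for a time $\tau$, quench, and take $N\to\infty$ followed by $\tau\to\infty$ in the rate function. This is the order of limits used for the entanglement in Ref. [8].

**Result 2.** *Let $\gamma=0$, $|\lambda|\ne1$, and let $q$ be the anisotropy.*

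*(i) $\theta=0$ for $s\le s_c$. For $s>s_c$ it is the analytic function*

$$\theta=\frac2\pi\sqrt{1+s^2}\;C_1^2\int_{-1}^1\sqrt{\frac{1-x^2}{1-(C_0+C_1x)^2}}\;dx .\tag{8}$$

*(ii) The limiting rate function exists, and is analytic for $s<s_c$. For $s>s_c$, its nonanalytic points on $t>0$ are exactly $t_c=(n+\frac12)\pi/|\omega_\pm|$, where $\omega_\pm=\omega(k_\pm)$. Near these times*

$$l'(t)=\pm\operatorname{sgn}(\omega_\pm)\,\frac{s}{\pi t_c}\operatorname{Re}\Big[\Big(1+\frac{2it_c}{a_\pm}\Big)^{-1/2}\Big]\log\frac1{|t-t_c|}+O(1),\tag{9}$$

*with $a_\pm=\sqrt{1+s^2-\lambda^2}/(s\sin^2k_\pm)$. If the two edges share a critical time, their terms add and the sum is nonzero.*

The proof is in Appendix C. For $|\lambda|>1$, Eq. (8) gives $\theta\simeq s_c(s^2-s_c^2)/\lambda^2$. This is the 1st order transition of Ref. [4], and DPTs occur whenever the quench crosses it.

For $|\lambda|<1$, where $H$ is gapless, $\theta$ is analytic for all $s>0$ and DPTs occur for all $s>0$. Both statements reverse those of Ref. [4]. The dense singularities reported there arise as individual lattice momenta enter $(k_-,k_+)$. Each has weight $1/N$, and none survives in the thermodynamic limit. The DPTs have no kink, which makes them easy to miss in a plot of $l$.

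### D. A counterexample with three bands

The restriction to two bands is necessary. Take a number-conserving chain with three orbitals per cell, $H=\sum_kc_k^\dagger hc_k$ and $q=2\sum_kc_k^\dagger b(k)c_k$, where $k\in(-\pi,\pi]$ and

$$h=\operatorname{diag}(-\tfrac12,\tfrac12,\tfrac32),\qquad b=\begin{pmatrix}x&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad x=1-\cos k-m .$$

**Result 3.** *There is an $s_0>0$ such that, for all small $m>0$, $\theta$ has a $(s_c-s)_+^{3/2}$ singularity at some $s_c\simeq\sqrt m<s_0$, while $l$ is analytic at all real times for every $0<s<s_0$.*

*Proof.* The ground state has one particle in the first orbital at each $k$. The matrix $h-isb$ is tridiagonal with nonzero off-diagonal entries, so each of its left eigenvectors overlaps that orbital.

The imaginary parts of the eigenvalues are odd in $s$. Third-order perturbation theory gives

$$\Gamma_1=-(s+s^3)x+O(s^5),\qquad\Gamma_2=s^3(1+x)+O(s^5),\qquad\Gamma_3=-s+O(s^3).$$

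By the implicit function theorem, $\Gamma_2-\Gamma_1=s\,[x+\beta(s)]\,U$, with $U>0$ analytic and $\beta=s^2+O(s^4)$. Hence

$$\theta=\frac1\pi\int_{-\pi}^\pi\Gamma_2\,dk+\frac s\pi\int_{-\pi}^\pi\big(m-\beta(s)-1+\cos k\big)_+U\,dk .$$

The first term is analytic. The second is asymptotic to a positive multiple of $(s_c-s)_+^{3/2}$, where $\beta(s_c)=m$.

For small $s_0$, the dominant eigenvector has weight above $3/4$ on one eigenvector of $h$. Thus $|G_k(t)|>1/2$ for all $k$ and real $t$, and $l$ is analytic. ∎

## IV. Timescales to reach the $s$-state

### A. No-jump evolution

We add one condition, which holds for the XY magnetization whenever $\gamma\ne0$.

> **(B)** $\mathbf b\neq0$ on $[0,\pi]$, and $|\mathbf h\times\mathbf b|\ge c\sin k$ for some $c>0$.

Let $s_*=\max_js_j$, with $s_*=0$ if there is no $k_j$.

**Result 4.** *Assume (A) and (B).*

*(a) If $s>s_*$, then for every $\eta$,*

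$$\lim_{N\to\infty}\frac{T_N(\eta)}{\log N}=\max\Big\{\frac1{4\min_k\Gamma},\ \max_{e\in\{0,\pi\}:\,p(e)<0}\frac1{2s|\mathbf b(e)|}\Big\}.\tag{10}$$

*The second entry is omitted if neither endpoint has $p<0$.*

*(b) If $s=s_*>0$, then $F_N(xN^{1/4})\to e^{-C_*/x^4}$ for each $x>0$, and*

$$T_N(\eta)\simeq\Big(\frac{C_*N}{|\log(1-\eta)|}\Big)^{1/4},\qquad C_*=\sum_{j:\,s_j=s_*}\frac{\Phi(\frac{\chi_j}2)+\Phi(\frac{\chi_j+\pi}2)}{16\pi\epsilon_j^2|D_j|}.\tag{11}$$

*Here $\chi_j=|\arg D_j|\in(0,\pi)$ and $\Phi(\varphi)=\int_0^\infty r^3\,|\exp(-ire^{i\varphi})-1|^{-2}dr$.*

*(c) Suppose $s<s_*$, that $s$ is not critical, and that $\Gamma_N:=\min_{k\in K_N}\Gamma>0$. Then $\Gamma_N=O(1/N)$ and*

$$T_N(\eta)=\frac{\log(1/\eta)+O(1)}{4\Gamma_N},\tag{12}$$

*uniformly in $\eta$ and large $N$.*

*Parts (b) and (c) also hold if the evolution starts from the lower eigenvectors of $\mathbf b\cdot\boldsymbol\sigma$. For the magnetization, this is the product state with all spins down.*

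The proof is in Appendix D. The preparation time always diverges with $N$. The size-independent time of Ref. [4] describes the intensive quantity $\log Z_t/Nt$, whose convergence does not imply convergence of the state.

Preparation is faster at the transition than below it. At $s_*$ the two eigenvectors coalesce, so the slowest modes have little distance to travel.

For the XY magnetization, the second entry in Eq. (10) is $1/2s$ and is present when $\lambda>-1$. Inside the ellipse,

$$\Gamma_N\simeq\frac{2s\sqrt{1-\lambda^2}}{\sqrt{s_c^2-s^2}}\operatorname{dist}(k^*,K_N).$$

If $k^*/\pi$ is irrational, $T_N/N$ is therefore unbounded for small $\eta$.

The probability of no jump is $P_0(t)=e^{-sNt}Z_t(s)$ [4], so

$$\log P_0(T_N)=-[s-\theta(s)+o(1)]\,NT_N .$$

Equation (2) and condition (B) give $\theta<s$. The logarithmic cost of postselection thus scales as $N\log N$, as $N^{5/4}$, and at least as $N^2$ in the three regimes, for small $\eta$.

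### B. Ancillas and local channels

In the ancilla scheme of Ref. [4], the no-jump state is one block of the joint density matrix. That block has trace $P_0(t)$, so the ancilla heralds success without making it more likely.

A more general obstruction holds. Consider a product state acted on by $d$ layers of trace-preserving nearest-neighbour channels, with arbitrary ancillas at each site. The channels need not be Gaussian, symmetric or translation invariant. Let $\rho$ be the output state of the spins.

**Result 5.** *Assume (A). There are $\eta_0,c>0$ such that, for large $N$, the fidelity bound $\langle s|\rho|s\rangle\ge1-\eta_0$ implies*

- *$d\ge cN$, if $s<s_j$ for some $j$;*
- *$d\ge c\sqrt N$, if $s=s_j$ for some $j$.*

The proof is in Appendix E. The linear bound is an application of the usual light-cone argument [16]. The critical bound needs a joint test on many regions, because any single correlation at distance $\sqrt N$ is too small.

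Postselected dynamics is known to carry supersonic modes [17]. Results 4(b) and 5 quantify what this gains in state preparation. At $s=s_*$ the no-jump evolution prepares the magnetization $s$-state from a product state in time $N^{1/4}$, quadratically below the depth required by any local circuit.

## V. Conclusions

In nondegenerate gapped two-band chains, each simple zero of $\mathbf h\cdot\mathbf b$ produces one 3rd order FCS transition and, beyond it, one sequence of DPTs. The degenerate XY case previously thought to have no DPTs has them, with a logarithmically divergent slope. With three bands, an FCS transition can be crossed without any DPT.

The last FCS transition also separates logarithmic from at least linear preparation times, with an $N^{1/4}$ law at the transition itself. At or below that transition, no local trace-preserving circuit has a size-independent depth.

Our proofs rely on the free-fermion structure, and Result 5 does not cover protocols with long-range classical communication. Whether the correspondence and the exponent $1/4$ survive interactions remains open.

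## Appendix A: Evolution of one pair

Below, $c$ and $C$ denote positive constants independent of $N$, $k$ and $t$.

For a unit initial spinor $g$, write $M_kg=-\mu g+\nu g^\perp$. Since $M_k^2=E^2$,

$$e^{-iM_kt}g=Ag-i\nu Sg^\perp,\qquad S=\frac{\sin Et}{E},\qquad A=\cos Et+i\mu S .$$

The squared norm is $Z_k=|A|^2+|\nu|^2|S|^2$. Apply the Cauchy–Schwarz inequality to $e^{-iEt}=A-i(\mu+E)S$, and use $|S|\le e^{\Gamma t}\min(t,|E|^{-1})$. This gives

$$\frac{e^{2\Gamma t}}{1+|\mu+E|^2/|\nu|^2}\le Z_k\le Ce^{2\Gamma t}\big(1+\min(t,|E|^{-1})\big)^2 .\tag{A1}$$

The vector $u_k^\perp$ is a left eigenvector with eigenvalue $-E$. Writing $\alpha_k=(u_k^\perp)^\dagger g$, the fidelity of the pair obeys

$$1-F_k=|\alpha_k|^2e^{-2\Gamma t}/Z_k .\tag{A2}$$

If $\nu\ne0$, then $g$ is not an eigenvector and $\alpha_k\neq0$. For the ground state,

$$\mu=\epsilon-isp/\epsilon,\qquad|\nu|=s|\mathbf h\times\mathbf b|/\epsilon,\qquad E^2=\mu^2-|\nu|^2 .\tag{A3}$$

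Away from the finitely many zeros of $\mathbf h\times\mathbf b$, Eq. (A1) gives $t^{-1}\log Z_k\to2\Gamma$ uniformly. Every mode satisfies $|\log Z_k|\le Ct$, so shrinking neighbourhoods of these zeros are negligible. This proves Eq. (3).

## Appendix B: Proof of Result 1

**FCS singularities.** Split the integral (3) at the zeros of $p$, which do not depend on $s$. On each piece, $E^2$ stays in one half-plane and $E$ is a fixed branch of its square root. This branch continues analytically in $(k,s)$ through every endpoint where $E^2\neq0$. Since $E^2=0$ only at the points $(k_j,s_j)$, $\theta$ is analytic for $s\notin\{s_j\}$.

Near $(k_j,s_j)$, we may use $y=E^2$ in place of $k$ as a holomorphic coordinate, because $D_j\ne0$. Integrating $y^{1/2}dk/dy$ term by term gives an analytic function $W(y,s)$ such that, for either root,

$$\partial_k[E^3W]=E,\qquad W(0,s_j)=\frac{2}{3D_j}.$$

The integral of $\Gamma$ over a small fixed interval around $k_j$ consists of analytic endpoint terms and

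$$\operatorname{Im}\big\{[E^3(k_j^-)-E^3(k_j^+)]\,W(e^2,s)\big\},\qquad e^2=\epsilon_j^2(1-s^2/s_j^2).$$

For $s>s_j$, $E$ is continuous at $k_j$ and this term vanishes. For $s<s_j$, the identity $R\Gamma=-sp$ gives $E(k_j^\mp)=\pm e\operatorname{sgn}p_j'$ with $e>0$. The term is then $2e^3\operatorname{sgn}(p_j')\operatorname{Im}W$. Since $\operatorname{Im}W(0,s_j)=4s_jp_j'/(3|D_j|^2)$, Eq. (5) follows.

**Location of DPTs.** The bracket in Eq. (4) is continuous in $k$ and entire in $t$. Any closed set of momenta on which it is positive at $t_0$ therefore contributes a function analytic near $t_0$.

The bracket vanishes only if $R=0$ and $\cos\epsilon t=0$. By Eq. (1), $R=0$ is equivalent to $k=k_j$ with $s\ge s_j$. It remains to examine neighbourhoods of the points $(k_j,t_{j,n})$.

**The case $s>s_j$.** Here $R=-sp/\Gamma$ is analytic near $k_j$, with $R_j'=-sp_j'/\Gamma_j\ne0$. The implicit function theorem gives $G_k(t)=(k-\xi(t))U(k,t)$, with $U$ analytic and nonzero, and

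$$\xi(t_{j,n})=k_j,\qquad \xi'(t_{j,n})=-\frac{\epsilon_j}{\epsilon_j't_{j,n}+iR_j'/\epsilon_j}.$$

The integral of $\log|k-\xi|^2$ over a fixed interval around $k_j$ equals $2\pi|\operatorname{Im}\xi|$ plus an analytic function. The singular part of $l$ is therefore $-|\operatorname{Im}\xi(t)|$. The slope drops by $2|\operatorname{Im}\xi'|$, which is Eq. (6).

**The case $s=s_j$.** Put $x=k-k_j$. On each side of $k_j$, the function $R^2=(|E^2|+\operatorname{Re}E^2)/2$ is analytic up to $x=0$, and

$$R^2=c_\pm|x|+O(x^2),\qquad c_\pm=\tfrac12(|D_j|\pm\operatorname{Re}D_j)>0 .$$

The bracket in Eq. (4) thus factors as $(|x|+\xi_\pm(t))U_\pm$. Here $U_\pm>0$ is analytic, and $\xi_\pm=\epsilon_j^4\delta^2/c_\pm+O(\delta^3)$ is nonnegative.

The singular part of $\int_0^{x_0}\log(x+\xi)dx$ is $-\xi\log\xi$. Hence $l$ contains $\frac1{2\pi}\sum_\pm\xi_\pm\log\xi_\pm$. Using $c_+^{-1}+c_-^{-1}=|D_j|/(s_jp_j')^2$ gives Eq. (7). ∎

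## Appendix C: Proof of Result 2

**Generating function.** Substituting $\cos k=C_0+C_1x$ in Eq. (3) gives Eq. (8). We have $|C_0\pm C_1|<1$, because $\nu^2<\omega^2$ at $k=0,\pi$. The integral is therefore analytic for $s>s_c$.

**The limiting rate function.** Here $\mu=|\omega|$ and $S$ is real, so $|A|^2=1+\nu^2S^2$. After preparation for a time $\tau$, the normalized state has $\langle\mathbf h\cdot\boldsymbol\sigma\rangle=-|\omega|/(1+2\nu^2S^2)$. Consequently

$$|G_k(t)|^2=\cos^2\omega t+\frac{\sin^2\omega t}{(1+2\nu^2S(\tau)^2)^2}.$$

Its logarithm lies between the integrable function $\log\cos^2\omega t$ and $0$. On $(k_-,k_+)$, $S\to\infty$ and the logarithm converges to this lower bound.

Elsewhere put $y=\omega^2/\nu^2-1>0$, $w=1+e^{-2i\omega t}$ and $\phi=E\tau$. Then

$$|G_k|=\frac{|1+(w/y)\sin^2\phi|}{1+(2/y)\sin^2\phi}.$$

The energy $E$ is analytic and nonconstant there. By Fourier approximation and the Riemann–Lebesgue lemma, $\phi$ may be averaged uniformly as $\tau\to\infty$. The bound above controls the neighbourhoods of the edges.

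For $\operatorname{Re}z\ge0$, the mean of $\log|1+z\sin^2\phi|$ is $2\log|(1+\sqrt{1+z})/2|$. Thus $l=-(I_1+I_2)/2\pi$, where

$$I_1=\int_{k_-}^{k_+}\log\cos^2\omega t\,dk,\qquad I_2=\int_{y>0}f\,dk,\qquad f=4\log\frac{|\sqrt y+\sqrt{y+w}|}{\sqrt y+\sqrt{y+2}} .$$

Since $\operatorname{Re}w\ge0$, $I_2$ is analytic unless $y$ and $w$ vanish together. This happens only at an edge, at one of the stated times. For $s<s_c$ there is no edge, and $l$ is analytic.

**The integral $I_1$.** Let $\varrho(\omega)=dk/d\omega=1/(2\sin k)$. Then

$$I_1=\frac1t\int_{\omega_-t}^{\omega_+t}\varrho(v/t)\log\cos^2v\,dv .$$

The logarithmic singularities now sit at fixed $v$. So $I_1$ is analytic unless $\cos\omega_\pm t=0$.

Put $\delta=t-t_c$ and $\Lambda=\log(1/|\delta|)$. Since $|\omega_\pm|\varrho(\omega_\pm)=s$, a singular edge contributes to $I_1'$ the amount

$$-\kappa\Lambda+O(1),\qquad \kappa=\pm2s\operatorname{sgn}(\omega_\pm)/t_c .$$

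Even if only these modes are retained, as in Ref. [4], the slope diverges.

**The integral $I_2$.** Outside the edge write $\omega=\omega_\pm\pm u$, with $u>0$. Then

$$y=a_\pm u+O(u^2),\qquad w=2i(\pm ut+\omega_\pm\delta)+O(u^2+\delta^2),$$

and

$$\partial_tf=2\operatorname{Re}\frac{\partial_tw}{\sqrt{y+w}\,(\sqrt y+\sqrt{y+w})}.$$

From $\operatorname{Re}w\ge0$ we get $|y+w|\ge c(u+|\delta|)$, and hence $|\partial_tf|\le C/(u+|\delta|)$. The range $u<|\delta|$ therefore contributes $O(1)$ to $I_2'$.

For $u>|\delta|$, we expand with $\partial_tw=2i\omega_\pm+O(u)$ to obtain

$$\varrho\,\partial_tf=\frac\kappa u\Big[1-\operatorname{Re}\Big(1+\frac{2it_c}{a_\pm}\Big)^{-1/2}\Big]+O\Big(1+\frac{|\delta|}{u^2}\Big).$$

Integrating over $u$ and adding the contribution of $I_1'$ proves Eq. (9).

**No cancellation.** For $|\lambda|<1$ we have $\omega_-<0<\omega_+$, so both coefficients in Eq. (9) are positive. For $|\lambda|>1$ we have $|\omega_+|\neq|\omega_-|$, and hence $a_+\ne a_-$. The function $\operatorname{Re}(1+iX)^{-1/2}$ is positive and strictly decreasing for $X>0$, so the two magnitudes differ. ∎

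## Appendix D: Proof of Result 4

We use $F_N=\prod_kF_k$. This lies between $1-\sum_k(1-F_k)$ and $\exp[-\sum_k(1-F_k)]$.

For either initial state, (B) gives $|\nu|\ge c\sin k$. By Eqs. (A1) and (A2), the modes in any region where $\Gamma\ge c$ contribute at most $CN^2e^{-ct}$ to the sum.

**(a)** Now $\Gamma>0$ everywhere. At an endpoint $e$ we have $\Gamma(e)=s|\mathbf b(e)|$.

Near $e$, Eq. (A3) gives $\mu+E=O(|\nu|^2)$ if $p(e)>0$, and $\mu-E=O(|\nu|^2)$ if $p(e)<0$. Hence

$$1-F_k\le C\Big(1+\sum_{e:\,p(e)<0}|k-e|^{-2}\Big)e^{-4\Gamma t}.$$

For any $\zeta>0$, the sum over $k$ is at most

$$C_\zeta\Big(Ne^{-4t\min\Gamma}+N^2\sum_{e:\,p(e)<0}e^{-4t(\Gamma(e)-\zeta)}\Big).$$

This proves the upper bound in Eq. (10).

For the lower bound, choose a closed interval inside $(0,\pi)$ on which $\Gamma\le\min\Gamma+\zeta$. There $|\alpha_k|\ge c$, so Eqs. (A1) and (A2) give $1-F_k\ge ce^{-4\Gamma t}$. Thus $F_N\to0$ at $t=x\log N$ whenever $x<1/(4\min\Gamma)$.

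Finally suppose $p(e)<0$, and take the mode at distance $\pi/N$ from $e$. It has $|\alpha_k|\to1$, $|\nu|=O(1/N)$ and

$$A=\tfrac12(1+\mu/E)e^{iEt}+O(N^{-2})e^{-iEt}.$$

If $x<1/(2\Gamma(e))$, then $N^{-2}e^{4\Gamma t}\to0$. So $Z_ke^{2\Gamma t}\to1$, and $F_k\to0$ by Eq. (A2).

**(b)** Near a critical $k_j$ we have $E^2=D_j(k-k_j)+O((k-k_j)^2)$. Because $D_j$ is not real, $\Gamma\ge c|E|$. Therefore

$$|\cos Et|/|S|\le|E|\coth\Gamma t\le|E|+C/t .$$

At $k_j$ the matrix $M_k$ is nilpotent with norm $2\epsilon_j$. Nearby, it follows that

$$|\mu|^2+|\nu|^2=\|M_kg\|^2=4\epsilon_j^2|\alpha_k|^2+O(|E|),$$

with $|\alpha_k|\ge c$. Equation (A2) becomes

$$1-F_k=\frac{|E|^2}{\epsilon_j^2\,|e^{-2iEt}-1|^2}\,\big[1+O(|E|+1/t)\big].$$

For large $t$ this is at most $Ct^{-2}\exp(-ct|k-k_j|^{1/2})$.

At $t=xN^{1/4}$, the relevant momentum window has width $t^{-2}$, much larger than the spacing $2\pi/N$. Dominated convergence lets us replace the sum by $(N/2\pi)\int dk$.

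Put $E=re^{i\varphi}$, so that $|dk|=2r\,dr/|D_j|$ to leading order. On the two sides of $k_j$, $\varphi$ tends to $\chi_j/2$ and $(\chi_j+\pi)/2$, up to the reflection $\varphi\to\pi-\varphi$, which preserves $\Phi$. Hence $\sum_k(1-F_k)\to C_*/x^4$, locally uniformly in $x$.

Since $\max_k(1-F_k)\to0$, the limit of $F_N$ follows. The bound $\sum_k(1-F_k)\le C(Nt^{-4}+t^{-2}+N^2e^{-ct})$ controls all later times, and gives Eq. (11).

**(c)** The zeros of $\Gamma$ are the $k_j$ with $s_j>s$. Near each,

$$\Gamma\simeq\frac{s|p_j'|\,|k-k_j|}{\epsilon_j\sqrt{1-s^2/s_j^2}},$$

so $\Gamma_N=O(1/N)$. There $|E|$, $|\nu|$ and $|\alpha_k|$ are bounded below, and Eqs. (A1) and (A2) give

$$ce^{-4\Gamma t}\le1-F_k\le Ce^{-4\Gamma t}.$$

The slowest mode yields $1-F_N\ge ce^{-4\Gamma_Nt}$ for all $t$.

Only $O(1)$ modes have $\Gamma\le2\Gamma_N$. For the others, $e^{-4\Gamma t}\le e^{-4\Gamma_Nt}e^{-2\Gamma t}$, and the sum of $e^{-2\Gamma t}$ is bounded for $t\ge N$. Hence $1-F_N\le Ce^{-4\Gamma_Nt}$ for $t\ge N$. Since $N=O(1/\Gamma_N)$, Eq. (12) follows. ∎

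## Appendix E: Proof of Result 5

In $\rho$, measurements on regions separated by more than $2d$ sites are mutually independent. The fidelity assumption implies that the probability of any event differs between $\rho$ and $|s\rangle$ by at most $\sqrt{\eta_0}$. We show that these facts are incompatible when $d$ is too small.

**Wave packets.** In the modes $\Psi_k$, the state $|s\rangle$ is a Slater determinant with projector $P(k)=u_ku_k^\dagger$. Fix a smooth $f\ge0$ supported in $(0,1)$, with $\int f^2=1$. For a unit spinor $v$, define

$$a(v,y)=\ell^{-1/2}\sum_xf\Big(\frac{x-y}\ell\Big)e^{-ik_jx}\,(\bar v_1c_x+\bar v_2c_x^\dagger).$$

Its momentum profile is concentrated near $k_j$, with tails smaller than any power of $1/\ell$. Since $2k_j\notin2\pi\mathbb Z$, it is a canonical fermion operator up to $O(\ell^{-\infty})$.

Orthonormalizing its two Majorana components makes it exactly canonical. The correction is negligible, because $N=O(\ell^2)$ below. The projector $a^\dagger a$ is even, so it acts only on the spins in $(y,y+\ell)$.

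Let $z=\ell(k-k_j)$ and $\hat f(z)=\int f(x)e^{izx}dx$. Poisson summation gives

$$\langle a(v',y+r\ell)^\dagger a(v,y)\rangle=\frac\ell N\sum_{k\in K_N}|\hat f(z)|^2e^{-irz}\,v^\dagger P(k)v'+O(\ell^{-\infty}).\tag{E1}$$

This is a Riemann sum of mesh $2\pi\ell/N$. Correlators $\langle a(v',y')a(v,y)\rangle$ are $O(\ell^{-\infty})$.

**The case $s<s_j$.** The one-sided limits $P_\pm$ at $k_j$ are different, since they belong to the distinct eigenvalues $\pm e$. Choose $v=v'$ with $\Delta=v^\dagger(P_+-P_-)v\neq0$.

Take $r=2$ and $\ell=\lfloor\kappa N\rfloor$. A constant $P$ contributes nothing, because the packets have disjoint supports. For small $\kappa$ and large $N$, the modulus of (E1) is therefore arbitrarily close to

$$\frac{|\Delta|}{2\pi}\iint\frac{f(x)f(x')}{2-x+x'}\,dx\,dx'>0 .$$

By Wick's theorem, the two occupation numbers have covariance at most $-c$ in $|s\rangle$. Their covariance in $\rho$ vanishes if $2d<\ell$. This is a contradiction for small $\eta_0$, so $d\ge\ell/2$.

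**The case $s=s_j$.** Let $v_1=u_{k_j}$ and $v_0\perp v_1$. Then $M_{k_j}=n\,v_1v_0^\dagger$ with $|n|=2\epsilon_j$. The eigenvalue equation gives

$$u_k\propto v_1+\big[E/n+O(|k-k_j|)\big]v_0 .$$

Thus $v_0^\dagger Pv_0=1-v_1^\dagger Pv_1=O(|k-k_j|)$, while $v_0^\dagger Pv_1=E/n+O(|k-k_j|)$.

To leading order, $E$ is a constant times $(k-k_j\pm i0)^{1/2}$. The Fourier transform of this function is a nonzero multiple of $|x|^{-3/2}$ on one half-line. For one choice of $r=\pm2$, $\ell^{1/2}$ times (E1), with $v=v_0$ and $v'=v_1$, therefore tends to a nonzero multiple of

$$\iint f(x)f(x')\,|x-x'-r|^{-3/2}dx\,dx'>0$$

as $\ell\to\infty$ and $\ell/N\to0$.

Take $\ell=\lfloor K\sqrt N\rfloor$ and $L=\lfloor N/4\ell\rfloor$ positions $y_i$ spaced by $4\ell$. Define $a_i=a(v_0,y_i)$ and $\tilde a_i=a(v_1,y_i+r\ell)^\dagger$. Their supports are at least $\ell$ apart. For large $N$,

$$\langle a_i^\dagger a_i\rangle,\ \langle\tilde a_i^\dagger\tilde a_i\rangle\le C/\ell,\qquad|\langle\tilde a_ia_i\rangle|\ge c\,\ell^{-1/2},$$

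with $c$ and $C$ independent of $K$.

Let $Y$ be the total occupation of these $2L$ modes, and let $m=L/\ell\to1/(4K^2)$. In $|s\rangle$, Markov's inequality gives $\Pr(Y\ge1)\le2Cm$.

Next choose phases so that $O=\sum_ie^{i\vartheta_i}\tilde a_ia_i$ has $\langle O\rangle\ge cL\ell^{-1/2}$. Wick's theorem gives

$$\langle OO^\dagger\rangle\le\langle O\rangle^2+2L.$$

Indeed, each of the two connected sums pairs two $L\times L$ correlation matrices of norm at most one, and is at most $L$ by Cauchy–Schwarz.

The operator $O$ annihilates the subspace $Y\le1$. A further use of Cauchy–Schwarz gives

$$\Pr(Y\ge2)\ge\frac{\langle O\rangle^2}{\langle OO^\dagger\rangle}\ge\frac{c^2m}{2+c^2m}.$$

If $2d<\ell$, the occupations are independent in $\rho$. Conditioning on the first occupied mode shows that $\Pr_\rho(Y\ge2)\le\Pr_\rho(Y\ge1)^2$. We would then have

$$\frac{c^2m}{2+c^2m}-\sqrt{\eta_0}\le\big(2Cm+\sqrt{\eta_0}\big)^2 .$$

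This fails if $K$ is chosen large and then $\eta_0$ small. Hence $d\ge\ell/2$, which is of order $\sqrt N$. ∎
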